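\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title[Escape of light]{Escape of light in the Lorentz mirror model on hyperbolic tilings and on $\ZZ^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the tiling of the hyperbolic plane by $q$-gons meeting four at a vertex, a ray of light among random mirrors goes to infinity with probability at least $\frac14(1-4/q)^2$, whatever the density of the mirrors. On $\ZZ^d$, again at every density, light from the origin reaches distance $n$ with probability at least $c_dn^{-d/2}$, and the expected length of its trajectories is infinite.
\end{abstract}
\maketitle

Take a planar graph in which every vertex has degree four, and fix $0\le p\le1$. At each vertex, independently, pair up the four edges. With probability $1-p$ every edge is paired with the opposite one. Otherwise a fair coin chooses one of the two remaining pairings, which we regard as a two-sided mirror. Light that arrives at a vertex along an edge leaves along the edge paired with it. The edges are thus divided into trajectories, each of which is either a closed orbit or infinite in both directions. On $\ZZ^2$ this is the model of Ruijgrok and Cohen \cite{RC}. By a mirror model on $\ZZ^d$ we mean any model in which the pairings of the $2d$ edges at the vertices are independent and identically distributed. We put $Q(n)=[-n,n]^d$ and write $[x\leftrightarrow B]$ for the event that some trajectory through $x$ visits $B$.

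The basic problem is to decide, for each $p$, whether infinite trajectories exist. On $\ZZ^2$ they are expected not to exist when $p>0$, and percolation theory confirms this at $p=1$; see \cite[\S13.3]{G}, and \cite{Q} for the properties that they would have. Kozma and Sidoravicius \cite{KS} used a parity argument to prove, at every density, that
\begin{equation}\label{ks}
\PP(0\leftrightarrow Q(n)^c)\ge(2n+1)^{1-d}.
\end{equation}
They state this for $d=2$ and remark that the argument extends to higher dimensions. For $d\ge4$ and small $p$, Elboim, Gloria and Hern\'andez \cite{EGH} show that the ray is diffusive on all time scales polynomial in $1/p$. Zerner \cite{Z} has constructed random planar graphs, built from one-ended trees, that carry infinite rays.

We have not been able to settle the problem on $\ZZ^2$, and nothing below improves \eqref{ks} there. We do settle it, at all densities, on the hyperbolic counterparts of the square lattice. For $q\ge5$, let $G_q$ be the graph of the tiling of the hyperbolic plane by regular $q$-gons, four at each vertex. At $p=1$ the trajectories on $G_q$ are the interfaces of self-dual bond percolation, and the existence of infinite ones follows from Benjamini and Schramm \cite{BS}. For $p<1$ trajectories cross each other, and that description is lost.

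\begin{thm}\label{hyp}
For every $q\ge5$ and $0\le p\le1$, the probability $\theta$ that a given edge of $G_q$ lies on an infinite trajectory satisfies
\[
\theta\ge\frac14\Big(1-\frac4q\Big)^2 .
\]
Almost surely there are infinitely many infinite trajectories.
\end{thm}

In Euclidean space we lower the exponent in \eqref{ks} from $d-1$ to $d/2$. We also show that the mean period is infinite, which \eqref{ks} gives only in the plane.

\begin{thm}\label{euc}
In any mirror model on $\ZZ^d$, $d\ge2$, and for every $n\ge0$,
\[
\PP(0\leftrightarrow Q(n)^c)\ge\frac1{\sqrt{2d\,(6n+3)^d}} .
\]
Moreover, the number $L$ of vertices on the trajectories through the origin has infinite expectation.
\end{thm}

Both proofs start from the parity idea of \cite{KS}. The first combines it with mass transport, as in \cite{BLPS}, and with the spectral bound for functions of independent variables used by Lyons and Nazarov \cite{LN}. The second combines it with a finite-size criterion modelled on those of Hammersley \cite{H} and Simon \cite{S}, for which we need no monotonicity.

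\begin{proof}[Proof of Theorem \ref{hyp}]
Call two faces adjacent if they share an edge. For a set $S$ of faces, let $\partial S$ be the set of edges that have a face of $S$ on exactly one side. All degrees in $G_q$ are even, so the faces can be coloured like a chessboard. The adjacency graph of the faces is therefore planar and bipartite, and by Euler's formula a finite set $S$ contains at most $2|S|$ adjacent pairs. Hence
\begin{equation}\label{iso}
|\partial S|\ge(q-4)|S| .
\end{equation}

The law of the mirrors is invariant under the symmetry group of the tiling. This group is discrete and acts transitively on ordered pairs of adjacent faces. We use two standard facts. The first is the mass transport principle \cite[\S8.2]{LP}: if $f(F,F')\ge0$ is a random function of two faces whose law is invariant under the symmetries, then
\[
\EE\sum_{F'}f(F,F')=\EE\sum_{F'}f(F',F).
\]
We say that $F$ sends the mass $f(F,F')$ to $F'$. The second is Cheeger's inequality \cite[Theorem 6.7]{LP}: on an infinite connected $q$-regular graph in which $|\partial S|\ge\Phi q|S|$ for all finite $S$, the transition operator of simple random walk has $\ell^2$ norm at most $1-\Phi^2/2$. By \eqref{iso}, the transition operator $P$ of the walk on faces thus has norm
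\begin{equation}\label{cheeger}
\lambda\le1-\frac12\Big(1-\frac4q\Big)^2 .
\end{equation}

A closed orbit $\gamma$ uses an even number of edges at every vertex. Since the plane is simply connected, there is a unique finite set of faces $I(\gamma)$ with $\partial I(\gamma)=\gamma$. It consists of the faces around which $\gamma$ winds an odd number of times. Let $N(F)$ be the number of closed orbits $\gamma$ with $F\in I(\gamma)$.

We first show that $N(F)$ is finite. For each edge of $F$ that lies on a closed orbit $\gamma$, let $F$ send mass $1/|\gamma|$ to every face of $I(\gamma)$, where $|\gamma|$ is the number of edges of $\gamma$. By \eqref{iso}, $F$ sends at most $q/(q-4)$ in all. Every edge belongs to two faces, so $F$ receives exactly $2N(F)$. Hence $\EE N(F)<\infty$, and we may define
\[
\sigma(F)=(-1)^{N(F)} .
\]
Let $F$ and $F'$ be adjacent, with common edge $e$. The set $I(\gamma)$ contains exactly one of them if and only if $e\in\gamma$. So $\sigma(F)\sigma(F')=-1$ when $e$ lies on a closed orbit, and $\sigma(F)\sigma(F')=1$ when it lies on an infinite trajectory. That is,
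\begin{equation}\label{corr}
\EE[\sigma(F)\sigma(F')]=2\theta-1 .
\end{equation}

Next we bound this correlation from below. Denote the configuration of mirrors by $\omega$. Consider the real functions $g(F)=g(F,\omega)$ that have mean zero and finite variance and satisfy $g(\alpha F,\alpha\omega)=g(F,\omega)$ for every symmetry $\alpha$. They form a Hilbert space with inner product $\langle g,h\rangle=\EE[g(F)h(F)]$, which does not depend on $F$. The operator $P$ acts on this space by averaging over adjacent faces, and
\[
\langle g,Ph\rangle=\EE[g(F)h(F')]
\]
for any adjacent $F,F'$. Some symmetry exchanges $F$ and $F'$, so $P$ is self-adjoint.

Suppose that $\|g\|=1$ and that $g(F)$ depends only on the mirrors within a fixed distance of $F$. Then $\EE[g(F)g(F'')]$ vanishes for all but finitely many faces $F''$. Also $P^{2m}(F,F'')\le\lambda^{2m}$. Jensen's inequality for the spectral measure of $g$ gives
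\[
\langle g,Pg\rangle^{2m}\le\langle g,P^{2m}g\rangle
=\sum_{F''}P^{2m}(F,F'')\,\EE[g(F)g(F'')]\le C_g\lambda^{2m}.
\]
Letting $m\to\infty$ we get $|\langle g,Pg\rangle|\le\lambda$. A general $g$ is a limit of functions with bounded range of dependence, obtained by conditioning $g(F)$ on the mirrors in larger and larger balls around the centre of $F$. Hence $|\langle g,Pg\rangle|\le\lambda\|g\|^2$ for every $g$. With $g=\sigma-\EE\sigma$, \eqref{corr} becomes
\[
2\theta-1=(\EE\sigma)^2+\langle g,Pg\rangle\ge-\lambda .
\]
Together with \eqref{cheeger}, this is the bound on $\theta$.

By ergodicity, the number of infinite trajectories is almost surely constant, and we have just seen that it is not zero. Suppose that it is finite, and pick one of them uniformly at random. Let every face choose, uniformly, one of the edges of this trajectory that are nearest to it. If each face sends unit mass to the two faces along its chosen edge, mass transport shows that every edge is chosen only finitely many times.

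Now cut the trajectory between each two consecutive edges, independently with probability $\varepsilon$. It falls into finite segments. Group the faces according to the segment that contains their chosen edge. All groups are finite. Let $S$ be the group of $F$, and let $b(F)$ be the number of edges of $F$ that lie in $\partial S$. If $F$ sends $b(F)/|S|$ to every face of $S$, then mass transport and \eqref{iso} give
\[
\EE\,b(F)=\EE\,\frac{|\partial S|}{|S|}\ge q-4\ge1 .
\]
However, the edges chosen by two adjacent faces are a finite number of steps apart along the trajectory. So $\EE\,b(F)\to0$ as $\varepsilon\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{euc}]
Put $\rho(n)=\PP(0\leftrightarrow Q(n)^c)$. We first recall why \eqref{ks} holds. For $n\ge1$, put the model on $\ZZ\times(\ZZ/(2n+1)\ZZ)^{d-1}$. Two consecutive layers are joined by $(2n+1)^{d-1}$ edges. This number is odd, while every closed orbit uses an even number of these edges. So one of them lies on an infinite trajectory. By translation invariance, the origin lies on one with probability at least $(2n+1)^{1-d}$. Lifted to $\ZZ^d$, that trajectory leaves $Q(n)$, and on $Q(n)$ the lifted pairings have the original law.

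Call a finite lattice path without repeated edges a \emph{piece} if each two consecutive edges of it are paired. Whether a given path is a piece depends only on the pairings at its interior vertices. Let $\gamma$ be a fixed path with vertex set $V(\gamma)$, and let $B$ be a set of vertices. We claim that
\begin{equation}\label{fresh}
\PP(\gamma\text{ is a piece and its trajectory visits }B)
\le\PP(\gamma\text{ is a piece})\sum_{x\in V(\gamma)}\PP(x\leftrightarrow B).
\end{equation}
Indeed, if the trajectory visits $B$, then a shortest piece of it leading from $V(\gamma)$ to $B$ has no interior vertex in $V(\gamma)$. For each $x\in V(\gamma)$, the existence of a piece from $x$ to $B$ with no interior vertex in $V(\gamma)$ is decided by the pairings outside $V(\gamma)$. It is therefore independent of the event that $\gamma$ is a piece, and it implies $x\leftrightarrow B$. Summing over $x$ proves \eqref{fresh}.

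Fix $n\ge0$ and $R\ge3n+1$. Let $D$ be the event that some piece leads from $Q(n)$ to $Q(R)^c$ and has no interior vertex in $Q(n)$. If $0\leftrightarrow Q(R)^c$, then both $0\leftrightarrow Q(n)^c$ and $D$ occur. The first of these events is decided by the pairings inside $Q(n)$, and the second by those outside. Hence
\[
\rho(R)\le\rho(n)\,\PP(D).
\]
Call a path a \emph{crossing} if it leads from $Q(n)$ to $Q(3n)^c$ and its interior vertices lie in $Q(3n)\setminus Q(n)$. On $D$, some crossing is a piece whose trajectory visits $Q(R)^c$. Every vertex $x$ of a crossing lies in $Q(3n+1)$, so $\PP(x\leftrightarrow Q(R)^c)\le\rho(R-3n-1)$. By \eqref{fresh},
\[
\PP(D)\le\rho(R-3n-1)\sum_{x\in Q(3n+1)}\EE\,M(x),
\]
where $M(x)$ is the number of crossings through $x$ that are pieces.

Two such crossings share no edge: from any one edge the crossing is recovered by following the light in both directions until it meets $Q(n)\cup Q(3n)^c$. Thus $M(x)\le2d$. The two ends of a crossing are at $\ell^\infty$ distance at least $2n+1$, so one of them is outside $x+Q(n)$. Thus $\PP(M(x)>0)\le\rho(n)$. Altogether,
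\begin{equation}\label{crit}
\rho(R)\le2d\,(6n+3)^d\,\rho(n)^2\,\rho(R-3n-1).
\end{equation}
If $2d(6n+3)^d\rho(n)^2$ were less than $1$ for some $n$, iterating \eqref{crit} would make $\rho$ decay exponentially. This contradicts \eqref{ks} and proves the first assertion.

For the second, apply \eqref{fresh} with $B=Q(2n+1)^c$ to the paths that start at the origin and stop at their first vertex outside $Q(n)$. Their vertices lie in $Q(n+1)$, so each term of the sum in \eqref{fresh} is at most $\rho(n)$. At most $2d$ of these paths are pieces, none is unless $0\leftrightarrow Q(n)^c$, and each piece has at most $L$ vertices. Hence
\begin{equation}\label{mean}
\rho(2n+1)\le2d\;\EE\big[L\,;\,0\leftrightarrow Q(n)^c\big]\,\rho(n).
\end{equation}
If $\EE L$ were finite, the expectation on the right would tend to zero. Then $\rho$ would decay faster than every power of $n$, again contradicting \eqref{ks}.
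\end{proof}

\noindent Remarks
\begin{enumerate}
\item In Theorem \ref{hyp} it matters that the two mirrors are equally likely. Suppose that $p=1$ and that, with probability close to $1$, a mirror turns the light around the black faces of the chessboard colouring. Then the trajectories bound subcritical percolation clusters, and all of them are closed.

\item On $\ZZ^2$ the bound \eqref{iso} is empty, but the function $\sigma$ still gives something. If all trajectories are closed, then almost surely $N(F)=\infty$ for every face $F$. Otherwise, by ergodicity, $N$ would be finite everywhere, and $\sigma$ would be a chessboard colouring determined by the mirrors in a translation covariant way. This is impossible, because the product measure is mixing.

\item Inequalities \eqref{crit} and \eqref{mean} use independence but not parity. They hold for the periodic Manhattan model too, if $\rho$ and the expectation in \eqref{mean} are maximized over the starting vertex. In that model, therefore, a finite mean period implies exponential decay of the escape probability: \eqref{mean} gives decay faster than every power, and \eqref{crit} then makes it exponential.

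\item We do not expect the exponent $d/2$ to be sharp. For $d\ge3$ and small $p$, the escape probability is conjectured to stay bounded away from zero; see \cite{EGH}.
\end{enumerate}

\begin{thebibliography}{BLPS}

\bibitem[BLPS]{BLPS} I. Benjamini, R. Lyons, Y. Peres and O. Schramm, \emph{Group-invariant percolation on graphs}, Geom. Funct. Anal. 9 (1999), 29--66.

\bibitem[BS]{BS} I. Benjamini and O. Schramm, \emph{Percolation in the hyperbolic plane}, J. Amer. Math. Soc. 14 (2001), 487--507.

\bibitem[EGH]{EGH} D. Elboim, A. Gloria and F. Hern\'andez, \emph{Diffusivity of the Lorentz mirror model in high dimensions}, preprint, 2025.

\bibitem[G]{G} G. Grimmett, \emph{Percolation}, 2nd ed., Springer, 1999.

\bibitem[H]{H} J. M. Hammersley, \emph{Percolation processes: lower bounds for the critical probability}, Ann. Math. Statist. 28 (1957), 790--795.

\bibitem[KS]{KS} G. Kozma and V. Sidoravicius, \emph{Lower bound for the escape probability in the Lorentz mirror model on $\ZZ^2$}, Israel J. Math. 209 (2015), 683--685; arXiv:1311.7437.

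\bibitem[LN]{LN} R. Lyons and F. Nazarov, \emph{Perfect matchings as IID factors on non-amenable groups}, European J. Combin. 32 (2011), 1115--1125.

\bibitem[LP]{LP} R. Lyons and Y. Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.

\bibitem[Q]{Q} A. Quas, \emph{Infinite paths in a Lorentz lattice gas model}, Probab. Theory Related Fields 114 (1999), 229--244.

\bibitem[RC]{RC} Th. W. Ruijgrok and E. G. D. Cohen, \emph{Deterministic lattice gas models}, Phys. Lett. A 133 (1988), 415--418.

\bibitem[S]{S} B. Simon, \emph{Correlation inequalities and the decay of correlations in ferromagnets}, Comm. Math. Phys. 77 (1980), 111--126.

\bibitem[Z]{Z} M. P. W. Zerner, \emph{Infinite light rays and infinite clusters with infinitely many pivots}, arXiv:2610.12460.

\end{thebibliography}

\end{document}
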